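\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\KK}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\OG}{\mathrm O}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\aut}{\operatorname{\mathit{Aut}}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Nm}{\operatorname{Nm}}
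\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\smallskip{\it Step #1.}}

\begin{document}

\title[Polynomial-time reduction on $K3$ surfaces]
{A polynomial-time reduction algorithm for automorphism groups of $K3$ surfaces and its relation to integer factoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complex algebraic $K3$ surface of Picard number $\rho\ge3$. We construct a fundamental domain of $\Aut(X)$ on the nef cone, and a generating set, that can be used without being listed. A nef class is moved to a canonical representative in the domain, and an automorphism is written in the generators, in time polynomial in the input length, so that the discriminant enters only through its logarithm. No oracle is needed if a Jacobian fibration is given. A factoring oracle suffices for $\rho\ge5$, and quantum polynomial time suffices for all $\rho\ge3$. Conversely, for $3\le\rho\le10$, computing canonical representatives is at least as hard as factoring.
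\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a $K3$ surface, either complex algebraic or supersingular in odd characteristic. The Torelli theorem describes the image of
$$\varphi_X\colon\Aut(X)\to\OG(S_X)$$
in terms of the N\'eron--Severi lattice $S_X$. Extending a method of Borcherds~\cite{Bo}, Shimada~\cite[Algorithm 6.1, Propositions 6.2 and 6.3]{Sh} computes generators of this image, together with a finite union of chambers that meets every orbit of nef and big classes. He assumes a suitable embedding of $S_X$ into a unimodular lattice. The whole list of chambers is built before it is used, and the list is long: it has $4539$ members for a singular $K3$ surface of discriminant $16$. In general, every generating set has exponential size (Example~\ref{ex:rank3}).

We show that the list can be dispensed with. The tasks for which it is made can be done exponentially faster than it can be printed, and with no hypothesis on an embedding.

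Let $S$ be an even lattice of signature $(1,n-1)$, where $n\ge3$ is fixed. We put $d:=|\disc S|$ and denote the discriminant form by $(A_S,q_S)$. Let $\PP$ be a positive cone, and $\PP^+$ the union of $\PP$ and the rational rays in its boundary. A \emph{root} is a vector of $S$ of norm $-2$. Let $h\in S\cap\PP$ be orthogonal to no root, and call a root $r$ \emph{positive} if $\ip{h,r}>0$. We put
$$N^+:=\{x\in\PP^+\mid \ip{x,r}\ge0\text{ for all positive roots }r\},\qquad N:=N^+\cap\PP .$$
Let $G\subset\OG^+(S)$ be the inverse image of a subgroup $\overline G\subset\OG(q_S)$, and let $\aut_G(N)$ be the stabilizer of $N$ in $G$. For a $K3$ surface, $h$ is an ample class and $\aut_G(N)$ is the image of $\varphi_X$ (Section~\ref{sec:K3}).

The \emph{input} consists of a Gram matrix of $S$, the vector $h$, and the list of elements of $\overline G$. For complex $K3$ surfaces this list has at most $66$ entries. We consider three situations.
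\begin{itemize}
\item[{[A]}] The input also contains a unimodular hyperbolic plane $U\subset S$.
\item[{[B]}] The input also contains a non-zero isotropic vector, the primes dividing $d$, and a quadratic non-residue modulo each odd one.
\item[{[C]}] There is no further input, but two oracles may be called. The \emph{factoring oracle} factors integers. The \emph{class group oracle} receives primitive positive-definite binary forms of one discriminant, and returns the Hermite normal form of the lattice of relations among their classes.
\end{itemize}
We denote by $\ell$ the bit length of the input.

\begin{theorem}\label{thm:main}
In each of {\rm[A], [B], [C]} there exist a fundamental domain $F$ of $\aut_G(N)$ on $N^+$ and a generating set $\Gamma$ of $\aut_G(N)$ with the following properties.
\begin{enumerate}
\item $F$ is a finite union of rational polyhedral cones. These cones, their defining inequalities, and the elements of $\Gamma$ are indexed, with repetitions, by strings of $O(\log 2d)$ bits. In time $\ell^{O(1)}$ one can test whether a string is an index and compute the corresponding inequality or generator.
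\item Given $v\in S\cap N^+$, one can compute $g\in\aut_G(N)$ such that $v^g\in F$ and $v^g$ depends only on the orbit of $v$.
\item Given $g\in\aut_G(N)$, one can compute $\gamma_i\in\Gamma$ and $k_i\in\Z$ such that $g=\gamma_1^{k_1}\cdots\gamma_s^{k_s}$.
\end{enumerate}
The time in {\rm(2)} and {\rm(3)} is polynomial in $\ell$ and the bit length of $v$ or $g$. In {\rm[A]} and {\rm[B]} the algorithms are deterministic. In {\rm[C]} they use a random string of length $\ell^{O(1)}$, drawn once, and all assertions hold simultaneously with probability at least $1-2^{-\ell}$.

If $n\ge5$, the data of {\rm[B]} can be found in expected polynomial time with the factoring oracle alone.
\end{theorem}

Here ``fundamental domain'' means that the translates of $F$ cover $N^+$ and that $F\cap F^g$ has no interior for $g\ne1$. By (1), the whole of $F$ and $\Gamma$ can be printed in time $(2d)^{O(1)}\ell^{O(1)}$ with memory $\ell^{O(1)}$.

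A Jacobian fibration provides the data of [A]. One exists on every complex $K3$ surface of Picard number at least $13$ by~\cite[Corollary 1.13.5]{Ni}, and one is given in the examples of~\cite[Sections 9 and 10]{Sh}. Both oracles of [C] can be realized in quantum polynomial time~\cite{Shor,Ki}.

The next theorem shows that factoring cannot be avoided. It also explains why we do not use the Dirichlet domain of Sterk~\cite{St}.

\begin{theorem}\label{thm:hard}
Fix $\rho$ with $3\le\rho\le10$, and consider the inputs that come from complex $K3$ surfaces of Picard number $\rho$.
\begin{enumerate}
\item Suppose that, for some choice of $F$, task {\rm(2)} of Theorem~\ref{thm:main} can be done in polynomial time from the input and an isotropic vector, possibly with a random string drawn once. Then integers can be factored in random polynomial time.
\item Even in {\rm[B]}, it is NP-hard to move a given nef class into
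$$\{x\in N^+\mid\ip{x,h}\le\ip{x^g,h}\text{ for all }g\in\aut_G(N)\}.$$
\end{enumerate}
\end{theorem}

Thus, for $5\le\rho\le10$, reduction modulo $\Aut(X)$ is equivalent to factoring under randomized polynomial-time reductions. We do not know whether the class group oracle is needed for anisotropic lattices, which occur only for $n\le4$. Our $F$ need not be convex. The constants depend on $n$ and are large, and we make no claim about practical performance.

Two examples, verified in Section~\ref{sec:K3}, account for the form of Theorem~\ref{thm:main}.

\begin{example}\label{ex:rank3}
Let $m$ be an odd prime, and let $X$ be generic with $S_X=(U\oplus\ip{-2})(m)$. Then the image of $\varphi_X$ is a free group of rank greater than $d/54$. No algorithm can list generators in polynomial time.
\end{example}

\begin{example}\label{ex:rank2}
Let $X$ be generic with Gram matrix $5^k\left[\begin{smallmatrix}2&1\\1&-2\end{smallmatrix}\right]$, where $k\ge1$. The image of $\varphi_X$ is infinite, and the trace of each non-trivial element has at least $5^k$ bits. Hence Theorem~\ref{thm:main} is false for $n=2$.
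\end{example}

\subsection{Comparison with the preceding works}
Mertens~\cite{Me} and Dutour Sikiri\'c and Hulek~\cite{DH} compute generators of orthogonal groups of hyperbolic lattices without an embedding. Like Shimada, they traverse a complete set of orbits of cells. Keum, Oguiso and Yu~\cite{KOY} found generators for the Fermat quartic, which was left open in~\cite{Sh}, by starting from a complete fundamental domain. Li and Margulis~\cite{LM} bound the entries of generators of integral orthogonal groups by a power of the height of the form. This gives a search of length exponential in $\ell$. None of these methods performs (2) or (3) in time polynomial in $\ell$.

Our cells are cut out by the lattice points in $\PP$, as in the reduction theory of Koecher and Ash (see~\cite[Chapter II]{AMRT} and~\cite{Me}). The new step is to replace the table of representatives by a function. We attach a short label to the orbit of a cell, and construct a representative from the label alone. We also need to cross exponentially many mirrors near a cusp in polynomial time.

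Constructing the representative requires an explicit isometry of indefinite lattices with a prescribed action on discriminant forms. For related algorithms, see~\cite{BKM} on testing isometry by spinor genera, \cite{KLS} on special isotropic forms, \cite{Si,Ca} on isotropic vectors, and~\cite{Pa} on a heuristically subexponential method for quaternion ideals. We prove the version we need by making the classical arguments of Eichler and Kneser effective~\cite{Ei,OM}. The sampling of two variables in Section~\ref{sec:quaternary} is modelled on Kohel, Lauter, Petit and Tignol~\cite{KLPT}. Theorem~\ref{thm:hard} uses ideas of Rabin~\cite{Ra} and of Manders and Adleman~\cite{MA}.

\subsection{The plan of the paper}
Section~\ref{sec:prelim} collects notation and standard algorithms. Section~\ref{sec:chamber} treats the Weyl group and the cells. Isometries are constructed in Section~\ref{sec:isom} for [A] and [B], and in Section~\ref{sec:quaternary} for [C]. Section~\ref{sec:main} contains the main algorithm. In Section~\ref{sec:K3} we return to $K3$ surfaces and prove Theorem~\ref{thm:hard}.

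\section{Preliminaries on lattices and hyperbolic spaces}\label{sec:prelim}

Isometries act from the right, and implied constants depend only on $n$. To \emph{compute} means to compute in polynomial time. A number is \emph{small} if its absolute value is at most $(2d)^{O(1)}$. We put $V:=S\otimes\Q$. Let $G_0\subset G$ be the kernel of $\OG^+(S)\to\OG(q_S)$. A \emph{hyperbolic pair} consists of isotropic vectors $e,e'$ with $\ip{e,e'}=1$. Such a pair spans $U$.

We write $\tau_y$ for the reflection in $y$. For $e^2=\ip{e,y}=0$, the \emph{Eichler transformation} is
$$E(e,y)\colon x\mapsto x+\ip{x,e}y-\ip{x,y}e-\tfrac12y^2\ip{x,e}e .$$
It is additive in $y$ and depends only on $y$ modulo $e$. If $e$ and $y$ lie in an even lattice, it preserves that lattice and acts trivially on the discriminant group.

The reflections in roots generate the Weyl group $W\subset G_0$, and $G=W\rtimes\aut_G(N)$. Let $\pi\colon G\to\aut_G(N)$ be the projection. A positive root $r$ \emph{separates} $x$ if $\ip{x,r}<0$. We use two standard facts on reflection groups~\cite{Vi}. They also hold for a subgroup of $W$ generated by reflections, with its own roots and chamber.
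\begin{itemize}
\item[(W1)] For $x\in N^+$ and $w\in W$, the vector $x^w-x$ is a non-negative combination of positive roots. Hence $N^+$ meets each $W$-orbit at most once, and $\ip{x,y}\le\ip{x^w,y}$ for $y\in N^+$.
\item[(W2)] If $r$ separates $x\in\PP$, then $x^{\tau_r}$ is separated by fewer roots than $x$.
\end{itemize}

A basis $b_1,\dots,b_n$ of a Euclidean lattice is called \emph{reduced} if it is LLL-reduced~\cite{LLL}. Then $\prod|b_i|=O(\text{covolume})$, and $|u_i|\,|b_i|=O(|u|)$ for every $u=\sum u_ib_i$. For a rational Gram matrix one can compute a reduced basis, and hence a shortest vector. The Gram matrices of reduced bases lie in a Siegel set. By Siegel's finiteness theorem~\cite[\S4]{Borel}, any two reduced bases therefore differ by a matrix from a finite set depending only on $n$. So there are $O(1)$ reduced bases, and we can compute all of them.

\begin{algorithm}[Khachiyan and Porkolab~\cite{KP}]\label{algo:KP}
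Let a convex subset of $\R^n$ be given by rational polynomial inequalities of degree at most $2$. If a rational linear form attains a minimum on its integer points, then a minimizer can be computed.
\end{algorithm}

For $x\in\PP$ we put
$$|u|_x^2:=2\ip{u,x}^2/x^2-u^2 .$$
This is a Euclidean norm for which $S$ has covolume $\sqrt d$. We have $|\ip{u,u'}|\le|u|_x|u'|_x$ and $|u|_y\le e^{\dist(x,y)}|u|_x$, where $\dist$ is the hyperbolic distance. An isometry sending $x$ to $y$ sends reduced bases for $|\cdot|_x$ to reduced bases for $|\cdot|_y$. Hence, for rational $x,y\in\PP$, there are $O(1)$ such isometries of $S$, and we can compute them.

We call $x$ \emph{thick} if $|u|_x\ge1/2$ for all non-zero $u\in S$. A vector $u\in S$ with $|u|_x\le1/2$ is isotropic, and two such vectors are orthogonal, hence proportional. So a point that is not thick lies in exactly one of the horoballs
$$H_f:=\{x\in\PP\mid |f|_x<1/2\}\qquad(f\in S\cap\PP^+\text{ primitive and isotropic}),$$
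and the boundary of $H_f$ is thick. For $x\in H_f$, let $\hat x$ be the boundary point with $\hat x^2=1$ and $x\in\R_{>0}\hat x+\R_{>0}f$. It is the boundary point nearest to $x$. For thick $x$, we put $\hat x:=x/\sqrt{x^2}$.

If $\ip{f,S}=m\Z$, then $S_f:=(f^\perp\cap S)/\Z f$ is an even negative-definite lattice with $|\disc S_f|=d/m^2$.

\begin{lemma}\label{lem:chain}
Put $\delta:=\frac12\log2$. For rational $x,y\in\PP$, we can compute rational points $x=x_0,\dots,x_l=y$ on the geodesic segment with $\dist(x_j,x_{j+1})\le\delta$.
\end{lemma}
\begin{proof}
If $b-a$ and $2a-b$ lie in $\overline\PP$, then $\dist(a,b)\le\delta$, as one sees in isotropic coordinates on their span. Choose $J$ of polynomial size with $2^Jx-y\in\PP$ and $2^Jy-x\in\PP$. Insert the points $x+2^jy$ for $-J\le j\le J$.
\end{proof}

\section{Chamber decomposition}\label{sec:chamber}

\subsection{Reduction by the Weyl group}

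\begin{proposition}\label{prop:weyl}
For rational $x\in\PP$, we can compute $w\in W$ with $x^w\in N$. In particular, we can compute $\pi(g)$ for $g\in G$.
\end{proposition}
\begin{proof}
Suppose first that we know a rational $y\in N$ with $\dist(x,y)\le\delta$. If $r$ separates a point within distance $\delta$ of $y$, then its mirror passes within distance $\delta$ of $y$. Hence
\begin{equation}\label{eq:root}
|r|_y^2\le2+4\sinh^2\delta=5/2 .
\end{equation}

If $y$ is thick, only $O(1)$ roots satisfy~\eqref{eq:root}, and we list them with a reduced basis. We reflect $x$ in separating roots as long as there are any. This does not increase $\dist(x,y)$, and it stops after $O(1)$ steps by (W2).

If $y\in H_f$, then~\eqref{eq:root} gives $|\ip{r,f}|<1$, so $\ip{r,f}=0$. Let $W_f$ be generated by the reflections in roots orthogonal to $f$. These roots are the vectors $r+kf$, where $k\in\Z$ and $r$ runs through lifts of the $O(1)$ roots of $S_f$. Scale $x$ and $h$ to have product $1$ with $f$. The element $\tau_r\tau_{r+f}=E(f,r)$ of $W_f$ adds $r$ to $x$ modulo $f$. Project $x-h$ to the span of the roots of $S_f$, and round its coordinates in a basis consisting of roots. After the corresponding translation, $\ip{x-h,r}=O(1)$ for all $r$. Now only $O(1)$ roots $r+kf$ separate $x$, and $O(1)$ reflections remove them by (W2). By (W1) for $W_f$, the resulting point is within distance $\delta$ of $y$. So no other root separates it, and it lies in $N$.

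In general, join $h$ to $x$ by Lemma~\ref{lem:chain}. Given $w_j$ with $x_j^{w_j}\in N$, apply the above to $x_{j+1}^{w_j}$ to obtain $w_{j+1}$. By (W1) we have $\dist(h,x_j^{w_j})\le\dist(h,x_j)$, so $\dist(h,h^{w_j})\le2\dist(h,x)$. The integer matrices $w_j$ therefore have polynomial bit length. For $x=h^g$ we have $\pi(g)=gw$.
\end{proof}

From now on we assume that \emph{$h$ has trivial stabilizer in $\OG^+(S)$}. This is harmless. Distinct points of the orbit of $h$ have distance at least $\eta:=\operatorname{arccosh}(1+1/h^2)$, so every mirror has distance at least $\eta/2$ from $h$. Choose $u\in S$ fixed by no non-trivial element of the stabilizer of $h$. Replace $h$ by $kh+u$, where $k$ is so large that $\dist(h,kh+u)<\eta/2$.

\subsection{Centers and cells}
A \emph{center} of $x\in\PP$ is a vector $c\in S\cap\PP$ that minimizes $\ip{x,c}$. For rational $x$, we compute one by applying Algorithm~\ref{algo:KP} to the convex set $\{c\mid c^2\ge1,\ \ip{x,c}\ge0\}$.

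\begin{lemma}\label{lem:center}
If $c$ is a center of $x$, then $|c|_{\hat x}$ is small. Hence $\ip{c,c'}$ is small for any centers $c,c'$ of $x$, and $\ip{c,f}$ is small if $x\in H_f$.
\end{lemma}
\begin{proof}
Since $|c|_{\hat x}\le\sqrt2\ip{\hat x,c}$, it suffices to bound $\ip{\hat x,c}$. As $\hat x$ is thick, a reduced basis $(b_i)$ for $|\cdot|_{\hat x}$ has lengths $O(\sqrt d)$. The ball of radius $t/2$ about $t\hat x$ lies in $\PP$, and it contains a point of $S$ for some $t=O(\sqrt d)$. This settles the case where $x$ is thick.

Let $x\in H_f$ and $\ip{f,S}=m\Z$ with $m>0$. The integers $\ip{f,b_i}$ are small, so there is $u\in S$ with $\ip{f,u}=m$ and $|u|_{\hat x}$ small. For a small $k$, the vector $c_1:=u+kf$ lies in $\PP$. We have $\ip{x,c}\le\ip{x,c_1}$ and $\ip{f,c}\ge m=\ip{f,c_1}$. Since $x$ is a positive combination of $\hat x$ and $f$, it follows that $\ip{\hat x,c}\le\ip{\hat x,c_1}$.
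\end{proof}

\begin{lemma}\label{lem:step}
Let $c,c'$ be given centers of rational points $x,x'$ with $\dist(x,x')\le\delta$. We can compute a possibly empty product $T=T_1^{k_1}\cdots T_s^{k_s}$, with $T_i\in G_0$, such that $\ip{c^T,c'}$ and all $\ip{c^{T_i},c}$ are small.
\end{lemma}
\begin{proof}
If $x$ and $x'$ do not lie in a common horoball, then $\dist(\hat x,\hat x')\le3\delta$, and $T=1$ works by Lemma~\ref{lem:center}.

Suppose that $x,x'\in H_f$, and put $a:=\ip{c,f}$, $a':=\ip{c',f}$. Lift a reduced basis of $S_f$ to $y_1,\dots,y_{n-2}\in S$, and put $T_i:=E(f,y_i)$. The norms $y_i^2$ are small, and hence so is $\ip{c^{T_i},c}=c^2-a^2y_i^2/2$. Write $c'/a'-c/a\equiv\sum t_iy_i$ modulo $\Q f$, and let $k_i$ be an integer nearest to $t_i$. Then $c'/a'-c^T/a\equiv\sum(t_i-k_i)y_i$ has small norm. Since $a,a',c^2,c'^2$ are small, so is $\ip{c^T,c'}$.
\end{proof}

We fix an integer $B=(2d)^{O(1)}$ that bounds the small numbers in the statements of these two lemmas. For $c\in S\cap\PP$, we put
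$$D_c:=\{x\in S\otimes\R\mid\ip{x,c}\le\ip{x,c'}\text{ for all }c'\in S\cap\PP\}.$$
If $D_c$ has an interior point, we call it a \emph{cell} and call $c$ a \emph{vertex}.

\begin{proposition}\label{prop:cell}
Every vertex $c$ satisfies $c^2\le B$. The cell $D_c$ is defined by the inequalities with $\ip{c,c'}\le B$, and is a rational polyhedral cone in $\PP^+$. The cells have disjoint interiors and cover $\PP^+$.
\end{proposition}
\begin{proof}
A linear form that is bounded below on $S\cap\PP$ is non-negative on $\PP$. Hence $D_c\subset\overline\PP$, and a vertex is a center of some point. Thus $c^2\le B$.

Let $D'$ be defined by the finitely many inequalities with $\ip{c,c'}\le B$. Suppose that $y\in D'\cap\PP$ is not in $D_c$, and join a point of $D_c\cap\PP$ to $y$ by a segment. Only finitely many vectors are centers of points on the segment. The last point of the segment in $D_c$ therefore has a center $c'$ with $\ip{y,c'}<\ip{y,c}$. But $\ip{c,c'}\le B$ by Lemma~\ref{lem:center}, a contradiction. So $D'\cap\PP=D_c\cap\PP$.

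As $x$ ranges over $D_c\cap\PP$, Lemma~\ref{lem:center} confines $\hat x$ to a compact subset of $\PP$, and the vectors $f$ with $x\in H_f$ to a finite set. So the closure of $D_c\cap\PP$ contains only finitely many isotropic rays. If $D'$ had a point outside $\overline\PP$, the segments joining it to the interior of $D_c$ would produce infinitely many, because $n\ge3$ (compare~\cite[Lemma 3.14]{Sh}). Hence $D'\subset\overline\PP$, and $D_c=D'\subset\PP^+$.

The interiors are clearly disjoint. Let $v\in\PP^+$ be non-zero, let $z\in\PP$, and choose a basis of $S$. Let $c=(c_1,\dots,c_n)\in S\cap\PP$ minimize
\begin{equation}\label{eq:lex}
(\ip{v,c},\ \ip{z,c},\ c_1,\dots,c_n)
\end{equation}
lexicographically. Then $c$ is a center of $tv+z$ for all large $t$, so $v\in D_c$. It is the only center of a suitable perturbation of $tv+z$, so it is a vertex.
\end{proof}

\section{Construction of isometries}\label{sec:isom}

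In this section and the next we prove the following.

\begin{theorem}\label{thm:isom}
Let $S'$ be an even lattice of signature $(1,n-1)$ with a positive cone $\PP'$, and let $\phi\colon(A_{S'},q_{S'})\to(A_S,q_S)$ be an isomorphism. We can decide whether there is an isometry $\sigma\colon S'\to S$ that induces $\phi$ and maps $\PP'$ to $\PP$, and find one if so. This takes deterministic polynomial time in {\rm[A]} and {\rm[B]}, and expected polynomial time in {\rm[C]}.
\end{theorem}

\subsection{Stabilization and cancellation}
Consider the lattice
$$\Lambda:=\{(x',x)\in S'^\vee\oplus S^\vee\mid\phi(x'\bmod S')=x\bmod S\},\qquad(x',x)^2:=x'^2-x^2 .$$
It is even unimodular of signature $(n,n)$, and we can compute an isometry $\Lambda\cong U^n$. Indeed, diagonalize the form over $\Q$ and take absolute values of the coefficients. This gives a Euclidean norm of covolume $1$ that majorizes the form. If a shortest vector has length less than $1$, it is isotropic. Otherwise the Gram matrix of $\Lambda$ in a reduced basis has entries $O(1)$, and a bounded search finds an isotropic vector. Split off a copy of $U$ and repeat.

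\begin{lemma}\label{lem:stable}
We can compute an isometry $S'\oplus U^n\to S\oplus U^n$ that induces $\phi$.
\end{lemma}
\begin{proof}
Let $(b_k)$ be a basis of $S$, and put $\bar b_k:=(0,b_k)$. These vectors span a primitive sublattice of $\Lambda$ with orthogonal complement $S'$. Choose $\lambda_j\in\Lambda$ with $\ip{\lambda_j,\bar b_k}=\delta_{jk}$. Let $(e_j,e_j')$ be the standard pairs of $U^n$. Let $\Psi\in\OG(\Lambda\oplus U^n)$ be the product of all $E(e_j,-\lambda_j)$, followed by all $E(e_j',-\bar b_j)$. The first factors send $\bar b_k$ to $\bar b_k+e_k$. Hence $\Psi$ sends $\bar b_k$ to a vector
$$u_k=e_k+\textstyle\sum_ja_{kj}e_j',\qquad\text{where}\quad a_{kj}+a_{jk}=-\ip{b_k,b_j}.$$
The orthogonal complement of the $u_k$ in $U^n$ has the basis $w_k:=e_k-\sum_ja_{jk}e_j'$, and $\ip{w_k,w_j}=\ip{b_k,b_j}$. We identify it with $S$ by $b_k\mapsto-w_k$. Then $\Psi$ restricts to an isometry $S'\oplus U^n\to S\oplus\Lambda$.

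Let $(x',x)\in\Lambda$ with $x=\sum x_kb_k$. The vectors $x'^\Psi+\sum x_ku_k$ and $\sum x_k(u_k-w_k)=-\sum\ip{x,b_j}e_j'$ are integral. So $x'^\Psi\equiv-\sum x_kw_k$, which means that the isometry induces $\phi$.
\end{proof}

The next lemma is Eichler's argument~\cite[\S10]{Ei}.

\begin{lemma}\label{lem:cancel}
Let $L=U\oplus L_0$ be an even lattice over $R$, and let $(e,e')$ be the standard pair of $U$. Suppose that $R$ is $\Z_{(p)}$ or $\Q$, or that $R=\Z[1/m]$ and a hyperbolic pair in $L_0$ is given. For any hyperbolic pair $(u,u')$ in $L$, we can compute an isometry that acts trivially on $L^\vee/L$ and sends $(u,u')$ to $(e,e')$.
\end{lemma}
\begin{proof}
Write $u=ae+a'e'+w$, and let $w'$ be the $L_0$-component of $u'$. We update these symbols after each move. In the case $R=\Z[1/m]$, identify $U\oplus U$ with the $2\times2$ matrices under $2\det$. The action of $\SL_2\times\SL_2$ and the Smith normal form let us assume that $a=a'=0$.

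In either case, if neither $a$ nor $a'$ is a unit, then $\ip{w,w'}$ is a unit, and $E(e,w')$ makes $a$ a unit. An element of $\OG(U)$ now makes $a=1$. Then $E(e',-w)$ sends $u$ to $e$, and finally $E(e,-w')$ sends $u'$ to $e'$.
\end{proof}

Starting from Lemma~\ref{lem:stable}, we cancel the planes one at a time. In [A] this works over $\Z$. Composing with $-1$ on $U\subset S$ if necessary, we obtain $\sigma$. This proves Theorem~\ref{thm:isom} in [A].

In general we obtain, for any given prime $p$, an isometry $g_p\colon S'\otimes\Z_{(p)}\to S\otimes\Z_{(p)}$ that induces the $p$-part of $\phi$. We also obtain an isometry
$$g\colon S'\otimes R\to S\otimes R,\qquad R:=\Z[1/p\mid p\in\Sigma],$$
for a known finite set $\Sigma$ of primes containing the divisors of $2d$. In [B], let $\Sigma$ consist of these divisors. A primitive isotropic $f$ has $\ip{f,S}\supset d\Z$, so it belongs to a hyperbolic pair of $S\otimes R$, and Lemma~\ref{lem:cancel} applies. In [C], take $g=g_2$ and factor its denominators.

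\subsection{Spinor norms}
Define $\chi\colon\OG(V)\to\{\pm1\}\times\Q^\times/\Q^{\times2}$ by $\chi(\tau_y)=(-1,-y^2/2)$, and define $\chi_p$ in the same way over $\Q_p$. An isometry preserves $\PP$ exactly when the second component of $\chi$ is positive. Eichler transformations are squares, so they lie in the kernel.

Put $S_p:=S\otimes\Z_p$, and let $\KK_p\subset\OG(S_p)$ be the subgroup acting trivially on $S_p^\vee/S_p$. It contains all isometries congruent to $1$ modulo $d$. An isometry congruent to $1$ modulo $p$ (modulo $8$ if $p=2$) is the square of $\exp(\frac12\log)$ of itself, so it lies in $\ker\chi_p$.

\begin{lemma}\label{lem:local}
Given $p$, and a non-residue if $p$ is odd, we can compute elements of $\KK_p\cap\OG(V)$ whose images generate $\chi_p(\KK_p)$. If $p\nmid2d$, this group is $\{\pm1\}\times\Z_p^\times/\Z_p^{\times2}$.
\end{lemma}
\begin{proof}
Let $p$ be odd, and write $S_p=L_0\oplus L_1(p)$ with $L_0$ unimodular. Reflections in vectors of unit norm lie in $\KK_p$. If $y$ and $y'$ have the same unit norm, then one of $y\pm y'$ has unit norm, so one or two such reflections carry $y$ to $y'$. Applying this along an orthogonal basis, we can make any element of $\KK_p$ the identity on $L_0$. It is then congruent to $1$ modulo $p$. So we need only one vector for each square class of units represented by $S_p$.

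Diagonalize modulo $p$. The basis vectors suffice, unless at least two diagonal entries are non-zero and all non-zero entries are in one square class. In that case, scale two of the vectors to $y_1,y_2$ of equal norm modulo $p$. Bisection between $1$ and the non-residue finds a residue $j$ such that $j+1$ is a non-residue. Then $y_1+\sqrt j\,y_2$ represents the other class. Square roots are computed with the given non-residue.

Let $p=2$, and form $\Lambda\cong U^n$ for $S'=S$ and $\phi=1$. Taking graphs identifies $\KK_2$ with the set of totally isotropic direct summands of $\Lambda\otimes\Z_2$ that project isomorphically onto the first factor $S_2^\vee$. After exchanging $e_j$ and $e_j'$ for some indices $j$, any totally isotropic summand of rank $n$ is the graph of an alternating matrix. We run through all such exchanges and all alternating integer matrices with entries in $[-7,7]$, and keep those that give elements of $\KK_2$. These $O(1)$ elements are rational. The graph of any $\kappa\in\KK_2$ is congruent modulo $8\Lambda$ to the graph of one of them, say $\kappa'$. Then $\kappa\equiv\kappa'\bmod8$, so $\chi_2(\kappa)=\chi_2(\kappa')$.
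\end{proof}

We look for $\xi\in\{\pm1\}\times R^\times/R^{\times2}$ and $\kappa_p\in\KK_p\cap\OG(V)$ such that
$$\chi_p(g^{-1}g_p\kappa_p)=\xi\quad\text{for all }p\in\Sigma,$$
and such that the second component of $\xi$ is positive if and only if $g$ maps $\PP'$ to $\PP$. By Lemma~\ref{lem:local}, this is an explicit linear system over $\mathbb F_2$. If $\sigma$ exists, the system has a solution with $\xi=\chi(g^{-1}\sigma)$. Conversely, given a solution, put $\beta_p:=g^{-1}g_p\kappa_p$. Then $\sigma:=g\gamma$ is as required whenever $\gamma$ solves the following problem.

\begin{problem}\label{prob}
Given $\Sigma$, $\xi$, and $\beta_p\in\OG(V)$ with $\chi_p(\beta_p)=\xi$ for $p\in\Sigma$, find $\gamma\in\OG(S\otimes R)$ such that $\chi(\gamma)=\xi$ and $\gamma\in\beta_p\KK_p$ for all $p\in\Sigma$.
\end{problem}

\subsection{Solution of Problem~\ref{prob} in [B]}
Write $S\otimes R=U\oplus L_0$, with the pair $(e,e')$ in $U$. Since $\chi(\tau_{e-ae'})=(-1,a)$ for $a\in R^\times$, multiplication by an element of $\OG(U)$ reduces us to $\xi=1$.

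Let $t(a)$ send $(e,e')$ to $(ae,e'/a)$ and fix $L_0$. Then $\chi(t(a))=(1,a)$. For non-zero $y\in L_0\otimes\Q$, put $q:=y^2/2$ and
$$\omega_y:=E(e,y)\,E(e',y/q)\,E(e,y).$$
A direct calculation shows that $\omega_y$ sends $(e,e')$ to $(-e'/q,-qe)$ and acts on $L_0\otimes\Q$ as $\tau_y$. In particular, $t(b^2)=\omega_y\omega_{by}$.

Apply the proof of Lemma~\ref{lem:cancel} over $\Q$ to the image of $(e,e')$ under $\beta_p$. Write the remaining isometry of $L_0\otimes\Q$ as a product of reflections, and express these by the $\omega_y$. Moving all factors from $\OG(U\otimes\Q)$ to the right, we write $\beta_p$ as a product of $O(1)$ transformations $E(e,y)$ and $E(e',y)$, followed by an element of $\OG(U\otimes\Q)$. Since $\chi_p(\beta_p)=1$, that element is $t(a)$ with $a\in\Q_p^{\times2}$. Compute $b\in\Q$ so close to $\sqrt a$ that $t(a/b^2)\in\KK_p$. We obtain
$$E(e,y_{p,1})\,E(e',y_{p,2})\cdots E(e',y_{p,l})\in\beta_p\KK_p ,$$
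where, after inserting zero vectors, $l=O(1)$ is independent of $p$.

The left side is a polynomial of bounded degree in the $y_{p,i}$. So the inclusion persists when they are replaced by $p$-adic approximations with polynomially many digits. The Chinese remainder theorem gives $y_i\in L_0$ that approximate $y_{p,i}$ for all $p\in\Sigma$. Then $\gamma:=E(e,y_1)\cdots E(e',y_l)$ solves the problem. This proves Theorem~\ref{thm:isom} in [B].

\section{Quaternary quadratic equations}\label{sec:quaternary}

In this section, running times are expected times, the factoring oracle is available, and non-residues are found by random trial.

\begin{proposition}\label{prop:core}
Let $L$ be a lattice of signature $(2,2)$ or $(1,3)$. Let $\Sigma$ contain the primes dividing $2\disc L$, and let $a\in R^\times$. For each $p\in\Sigma$, let $x_p\in L\otimes\Q_p$ with $x_p^2=a$ be given as a rational vector times a specified square root of a rational number. Let $e\ge1$ be given in unary.
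\begin{enumerate}
\item We can compute $x\in L\otimes\Q$ with $x^2=a$.
\item With the class group oracle, we can compute such an $x$ in $L\otimes R$ with $x-x_p\in p^eL_p$ for all $p\in\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
\step{1} Choose orthogonal $y_1,y_2,y_3\in L$ with $y_1^2,y_2^2<0$ and $y_3^2\ne0$. Choose a large integer $j$ such that $j^2+y_3^2/y_2^2$ is a non-residue modulo the least odd prime not dividing $y_2^2y_3^2$. The planes spanned by $y_1,y_2$ and by $y_1,jy_2+y_3$ are negative-definite. They are similar to the norm forms of two different imaginary quadratic fields. By the theorems of Landau and Hecke~\cite[Theorems 11.7 and 11.4]{MV}, distinct fundamental discriminants $\Delta_1,\Delta_2$ with characters $\psi_1,\psi_2$ satisfy
$$\max_i L(1,\psi_i)\gg1/\log|\Delta_1\Delta_2| .$$
We run the algorithm for both planes in parallel, and analyse it for the one attaining this maximum. Denote its field, discriminant and character by $k$, $\Delta$ and $\psi$.

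Write $L\otimes\Q=k\oplus\Q^2$ orthogonally. Enlarge $\Sigma$ so that this decomposition is integral and unimodular outside $\Sigma$, choosing $x_p\in L_p$ at the new primes as in Lemma~\ref{lem:local}. Perturb each $x_p$ so that its $k$-component is non-zero. After scaling by units of $R$ and renaming $a$, the task is to solve
\begin{equation}\label{eq:norm}
\Nm\alpha=\Phi(u)+a,\qquad\alpha\in\mathcal O_k,\quad u\in\Z^2,\quad(\alpha,u)\equiv(\alpha_p,u_p)\bmod m\Z_p .
\end{equation}
Here $\Phi$ is an integral binary form that takes positive values, and $a$ and $\disc\Phi$ are integers that are units of $R$. The modulus $m$ is a positive multiple of $4\Delta$ whose set of prime divisors is $\Sigma$. The $(\alpha_p,u_p)$ are integral local solutions with $\Nm\alpha_p\ne0$. Put $b:=\prod_{p\in\Sigma}p^{\operatorname{ord}_p\Nm\alpha_p}$.

\step{2} Let $P$ be any positive integer prime to $m$. Compute $u_*\in\Z^2$ with
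$$u_*\equiv u_p\bmod bm^2\Z_p\quad(p\in\Sigma),\qquad\Phi(u_*)+a\equiv P^2\bmod P^3 .$$
This is possible because the conic is smooth at the primes dividing $P$. For $t\in\Z^2$, put
$$u:=u_*+bm^2P^3t,\qquad M:=\Phi(u)+a,\qquad Q(t):=M/bP^2 .$$
Then $Q(t)$ is an integer prime to $mP$. For $p\in\Sigma$ we have $M=\Nm(s_p\alpha_p)$ with $s_p\in1+m\Z_p$. If $Q(t)>0$, the product formula for Hilbert symbols therefore gives $\psi(Q(t))=1$.

Let $r(Q):=\sum_{j\mid Q}\psi(j)$ be the number of ideals of norm $Q$. By Lemma~\ref{lem:density} below, sampling and factoring find $t$ with $Q(t)>0$ and $r(Q(t))>0$. Then $M$ is a norm everywhere locally. We compute $\alpha_0\in k$ with $\Nm\alpha_0=M$ by solving Legendre's equation, which takes polynomial time once the coefficients are factored~\cite{CR,Si}. This proves (1).

\step{3} By Hilbert's Theorem 90, $s_p\alpha_p/\alpha_0=z_p/\bar z_p$. Approximate the $z_p$ by some $z\in k$, and multiply $\alpha_0$ by $z/\bar z$. We then have $\alpha_0/\alpha_p\equiv1\bmod m$ for all $p\in\Sigma$. Since $Q(t)$ is the norm of an integral ideal, we can write
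$$(\alpha_0)=P\,\mathfrak b\,\bar{\mathfrak c}\,\mathfrak c^{-1},\qquad\text{with $\mathfrak b$ integral and $\mathfrak c$ prime to $m$.}$$
Let $\mathrm{Cl}$ be the ring class group of $k$ of conductor $m$. It is the class group of forms of discriminant $m^2\Delta$ (see~\cite[\S7]{Cox}).

Suppose that we know an integral ideal $\mathfrak a$ with $\Nm\mathfrak a\mid P$ and $[\mathfrak a]=[\mathfrak c]$ in $\mathrm{Cl}$. Then $\mathfrak c=\zeta\mathfrak a$ with $\zeta/\bar\zeta\equiv1\bmod m$, and lattice reduction finds $\zeta$. The element $\alpha:=\alpha_0\zeta/\bar\zeta$ generates the integral ideal $P\mathfrak b\bar{\mathfrak a}\mathfrak a^{-1}$. Hence $(\alpha,u)$ solves~\eqref{eq:norm}.

\step{4} To find $\mathfrak a$, we keep a list of classes $C_1,\dots,C_s$, which is initially empty. For $0\le j\le\log_2(m^2|\Delta|)$, choose an integral ideal $\mathfrak a_{ij}$ of polynomial size, prime to $m$, in the class $C_i^{2^j}$. Run Steps 2 and 3 with $P:=\prod\Nm\mathfrak a_{ij}$.

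If $[\mathfrak c]$ lies in the subgroup generated by the $C_i$, the oracle provides exponents in $[0,|\mathrm{Cl}|)$. Their binary digits select a subproduct $\mathfrak a$ of $\prod\mathfrak a_{ij}$ in the class of $\mathfrak c$. Otherwise we append $[\mathfrak c]$ to the list and start again. Each restart at least doubles the subgroup, so there are at most $\log_2|\mathrm{Cl}|$ restarts. This proves (2).
\end{proof}

\begin{lemma}\label{lem:density}
In Step 2, we can compute a square $\mathcal B\subset\Z^2$ of side $T$, with $\log T$ polynomially bounded, on which $Q>0$ and on which $r(Q(t))>0$ has probability $\gg L(1,\psi)^2/(\log T)^{O(1)}$.
\end{lemma}
\begin{proof}
Choose $t_0\in\Z^2$ with $\Phi(t_0)>0$. Let $H$ bound $mP$, $|t_0|$ and the coefficients of $Q$. Put $T:=(2H)^{10A}$ and $\mathcal B:=T^{1.1}t_0+\{1,\dots,T\}^2$. We take the constant $A$ so large that the fixed powers of $H$ below are absorbed in $T^\varepsilon$, with $\varepsilon$ tiny. On $\mathcal B$ we then have $Y\le\sqrt{Q(t)}\le Y+T^{1+\varepsilon}$, for some $Y$ with $T^{1.1}\ll Y\ll T^{1.1+\varepsilon}$.

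Only integers $j$ prime to $mP$ divide values of $Q$. For such $j$, an invertible affine substitution turns $Q\equiv0\bmod j$ into $\Phi(u)+a\equiv0$. The number of solutions is $\nu(j)=j\prod_{p\mid j}(1-\psi'(p)/p)$, where $\psi'$ is the character of $\disc\Phi$.

Consider the Fourier coefficient of the solution set at $\eta\in(\Z/j)^2$. Detect the congruence by additive characters and evaluate the Gauss sums. The coefficient becomes a sum, over $j'\mid j$ with $(j/j')\mid\eta$, of $\pm j/j'$ times a Kloosterman sum modulo $j'$ with one argument a unit. By Weil's bound it is $O(j^{1/2+\varepsilon}\gcd(\eta,j)^{1/2})$. Completion of sums gives
$$\#\{t\in\mathcal B: j\mid Q(t)\}=\nu(j)T^2/j^2+O\bigl(j^{\varepsilon}(j^{1/2}+Tj^{-1/2})\bigr).$$

Since $\psi(Q(t))=1$, the divisors $j$ and $Q(t)/j$ contribute equally to $r(Q(t))$. The error terms for $j\le2Y$ sum to $O(T^{1.7})$. The divisors between $Y$ and $Y+T^{1+\varepsilon}$ contribute $O(T^{1.95})$. Hence
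$$\sum_{t\in\mathcal B}r(Q(t))=2T^2\sum_{j<Y}\frac{\psi_0(j)\nu(j)}{j^2}+O(T^{1.95}),$$
where $\psi_0$ is the character modulo $mP$ induced by $\psi$. Substitute $\nu(j)/j=\sum_{i\mid j}\mu(i)\psi'(i)/i$. The sum over $j$ becomes
$$L(1,\psi_0)\prod_{p\nmid mP}\bigl(1-\psi(p)\psi'(p)p^{-2}\bigr)+O(H\log Y/Y).$$
The product is at least $6/\pi^2$. Moreover $L(1,\psi_0)\gg L(1,\psi)/\log T$ and $L(1,\psi)\gg H^{-1/2}$. Therefore $\sum r(Q(t))\gg T^2L(1,\psi)/\log T$.

Let $\mathrm d(\cdot)$ be the divisor function. Van der Corput's inequality~\cite{La} states that $\mathrm d(Q)^2\ll\sum_{j\mid Q,\ j\le Q^{1/4}}\mathrm d(j)^{O(1)}$. These $j$ are at most $T$, and each divides $Q(t)$ for $O(T^2\mathrm d(j)/j)$ points $t\in\mathcal B$. So $\sum r(Q(t))^2\ll T^2(\log T)^{O(1)}$. The lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

We now complete the proof of Theorem~\ref{thm:isom} in [C].

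\subsection{The case where $n\ge5$}\label{subsec:five}
Choose a sublattice $L\subset S$ of signature $(1,3)$ and a non-zero $y\in S$ orthogonal to it. Quaternary forms over $\Q_p$ are universal, so $x^2=-y^2$ has local solutions in $L\otimes\Q_p$. They are found in the usual way: diagonalize, solve a conic modulo $p$ (or make a bounded search if $p=2$), and apply Hensel's lemma. Proposition~\ref{prop:core}(1) gives a rational solution $x$, and $x+y$ is isotropic. We thus obtain the data of [B] with the factoring oracle alone.

\subsection{The case where $n=3$}
We solve Problem~\ref{prob}. Multiplying by $-1$ if necessary, we may assume that $\xi=(1,a)$. Let $\mathcal O$ be the even Clifford algebra of $(S,-x^2/2)$. Twice its reduced norm makes it a lattice of signature $(2,2)$ that is unimodular outside $\Sigma$. Conjugation maps $(\mathcal O\otimes\Q)^\times$ onto $\mathrm{SO}(V)$, and the reduced norm gives the spinor norm. Write $\beta_p=\tau_y\tau_{y'}$, and let $x_p$ be a $\Q_p$-multiple of $yy'$ of reduced norm $a$. Proposition~\ref{prop:core}(2) gives $x\in\mathcal O\otimes R$ of reduced norm $a$, close to all the $x_p$. It is a unit of $\mathcal O\otimes R$, and its image is the required $\gamma$.

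\subsection{The case where $n=4$}
By Lemma~\ref{lem:local}, we may enlarge $\Sigma$, choosing $\beta_p\in\KK_p$ at the new primes. So we may assume that $y_0^2\in R^\times$ for some $y_0\in S$ of negative norm. Proposition~\ref{prop:core}(2) gives $y\in S\otimes R$ of the same norm, close to $y_p:=y_0^{\beta_p}$ for all $p\in\Sigma$. The isometry $\tau_{y_p}\tau_{y_p+y}$ sends $y_p$ to $y$ and is close to $1$, so it lies in $\KK_p\cap\ker\chi_p$. Multiplying $\beta_p$ by it, we may assume that $y_0^{\beta_p}=y$.

Choose $\gamma_1\in\OG(V)$ with $y_0^{\gamma_1}=y$, and add the primes in its denominators to $\Sigma$. At such a new prime, $y_0$ and $y$ are integral of the same unit norm, and $S_1:=S\cap y^\perp$ is unimodular. The proof of Lemma~\ref{lem:local} therefore gives $\beta_p\in\KK_p$ with $y_0^{\beta_p}=y$ and $\chi_p(\beta_p)=\xi$.

Now all $\gamma_1^{-1}\beta_p$ fix $y$. They form an instance of Problem~\ref{prob} for the hyperbolic lattice $S_1$ of rank $3$. Let $\gamma_2$ be a solution, extended by the identity on $y$. Under this extension, the group $\KK_p$ of $S_1$ is contained in that of $S$. Hence $\gamma:=\gamma_1\gamma_2$ solves the original problem. \qed

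\section{The main algorithm}\label{sec:main}

We apply Theorem~\ref{thm:isom} only to the pairs $(S,\phi)$ with $\phi\in\overline G$, and to instances whose entries are small. These form a set of $2^{O(\ell)}$ instances. In [C], we use one and the same random string for all of them. It allows $O(\ell)$ independent attempts, each stopped at twice the bound for the expected time. With probability at least $1-2^{-\ell}$, every instance succeeds. Thus, in all three situations, \emph{$\sigma$ is a fixed function of the instance}.

The pairs $(S,\phi)$ give representatives $g_1,\dots,g_s$ of $G/G_0$.

\subsection{Labels}
We fix coordinates on $A_S$. Let $v\in V$ and $z\in V\cap\PP$, and let $b$ be a reduced basis of $S$ for $|\cdot|_z$. The \emph{label} of $(v,z,b)$ consists of the Gram matrix of $S$ in the basis $b$, the coordinates of $v$ and $z$ in $b$, and the classes in $A_S$ of the dual basis. Two triples have the same label if and only if they are $G_0$-equivalent. We order labels and vectors lexicographically.

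Let $c\in S\cap\PP$ with $c^2\le B$. The form $c^2|\cdot|_c^2$ takes integer values on $S$, so a reduced basis $b$ for $|\cdot|_c$ has small lengths. Hence the label of $(c,c,b)$ has small entries. Likewise, every $u\in S\cap\PP$ with $\ip{u,c}\le B$ has small coordinates in $b$.

\begin{algorithm}\label{algo:can}
Let $c\in S\cap\PP$ with $c^2\le B$ be given. This algorithm computes $\can(c)\in N$, depending only on the $G$-orbit of $c$, and an element of $G$ that sends $c$ to $\can(c)$.
\step{1} Among all triples $(c^{g_i},c^{g_i},b)$, choose one with the least label.
\step{2} The label describes a lattice $S'=\Z^n$, an isomorphism $\phi\colon A_{S'}\to A_S$, and a vector $c'$, which determines a positive cone. The coordinate map $\iota\colon S\to S'$ of $b$ shows that this instance of Theorem~\ref{thm:isom} is solvable. Compute $\sigma$ from the label alone. Then $\iota\sigma\in G_0$.
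\step{3} Compute $w\in W$ with $c'^{\sigma w}\in N$. Output $\can(c):=c'^{\sigma w}$ and $g_i\iota\sigma w$.
\end{algorithm}

Let $\CC$ be the set of all vectors $\can(c)$, and let $G_c$ be the stabilizer of $c$ in $G$. We define
\begin{gather*}
F_c:=\{x\in D_c\mid\ip{x,h}\le\ip{x^g,h}\text{ for all }g\in G_c\},\qquad F:=\bigcup_{c\in\CC\text{ a vertex}}F_c,\\
\Gamma:=\{\gamma\in\aut_G(N)\mid\ip{c^\gamma,c'}\le B\text{ for some }c,c'\in\CC\}.
\end{gather*}

\begin{proposition}\label{prop:F}
The set $F$ is a fundamental domain of $\aut_G(N)$ on $N^+$, and Theorem~\ref{thm:main}{\rm(1)} holds.
\end{proposition}
\begin{proof}
Since $h$ has trivial stabilizer, $F_c$ is a fundamental domain of the finite group $G_c$ on $D_c$. By Proposition~\ref{prop:cell}, $F$ is a fundamental domain of $G$ on $\PP^+$.

Let $x\in F_c$ with $c\in\CC$, and let $r$ be a positive root, so that $\ip{c,r}\ge0$. If $\ip{c,r}>0$, then $\ip{x,c}\le\ip{x,c^{\tau_r}}$ gives $\ip{x,r}\ge0$. If $\ip{c,r}=0$, then $\tau_r\in G_c$, and $\ip{x,h}\le\ip{x^{\tau_r},h}$ gives the same. Thus $F\subset N^+$. By (W1),
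\begin{equation}\label{eq:pi}
v\in N^+,\quad g\in G,\quad v^g\in F\quad\Longrightarrow\quad v^{\pi(g)}=v^g .
\end{equation}
This proves the first assertion.

We index $\CC$ by candidate labels with small entries. Given a candidate, check that it describes an instance of Theorem~\ref{thm:isom} and a vector $c'$ with $0<c'^2\le B$. If $\sigma$ exists, return $\can(c'^\sigma)$. Every element of $\CC$ arises in this way.

For $c\in\CC$, the vectors $u\in S\cap\PP$ with $\ip{u,c}\le B$ are indexed by their small coordinates in a reduced basis. For a vertex $c$, they give the inequalities of $D_c$, and $G_c$ gives the $O(1)$ further inequalities of $F_c$. For each such $u$ with $u^2\le B$, we compute the $O(1)$ elements of $G$ that send $\can(u)$ to $u$, and keep those fixed by $\pi$. This indexes $\Gamma$.

Finally, if $c$ is a vertex, then $D_c$ has an interior lattice point $x$ with small coordinates, because its inequalities have small coefficients. We include $x$ in the index of the cone, and test whether $c$ minimizes~\eqref{eq:lex} for $v=z=x$.
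\end{proof}

\subsection{Reduction of nef classes}
To a primitive $v\in S\cap\PP^+$ we attach $z\in V\cap\PP$ in such a way that the $G_0$-orbit of $(v,z)$ depends only on the $G_0$-orbit of $v$. If $v^2>0$, we put $z:=v$.

Suppose that $v^2=0$ and $\ip{v,S}=m\Z$ with $m>0$. The class $[v/m]\in A_S$ has order $m$. By a fixed rule that uses only this class, choose $\alpha\in A_S$ whose product with it is $1/m$ modulo $\Z$. The class $\alpha$ contains a vector $z\in S^\vee$ with $\ip{z,v}=1$. Adding a multiple of $v$, we arrange that $0<z^2\le2$. If $z'$ is another such vector, then $E(v,z'-z)\in G_0$ fixes $v$ and sends $z$ to $z'+kv$ for some $k\in\Z$. Comparison of norms gives $k=0$.

\begin{algorithm}\label{algo:main}
Let a primitive $v\in S\cap N^+$ be given. This algorithm performs task (2) of Theorem~\ref{thm:main}. We carry out Steps 1--3 for each $v_i:=v^{g_i}$.
\step{1} Attach $z_i$ to $v_i$. Choose a reduced basis $b$ for which $(v_i,z_i,b)$ has the least label.
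\step{2} Compute the vertex $c_i$ that minimizes~\eqref{eq:lex} for $v_i$, $z_i$ and $b$, by $n+2$ calls of Algorithm~\ref{algo:KP}.
\step{3} Compute $\can(c_i)$ and all $g\in G$ with $c_i^g=\can(c_i)$. Record the vectors $v_i^g$ that minimize $\ip{v_i^g,h}$.
\step{4} Take the least recorded vector $v_i^g$, and output $\pi(g_ig)$.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(2)}]
We may assume that $v$ is primitive. Since $v_i\in D_{c_i}$, the vectors recorded for $v_i$ lie in $F_{\can(c_i)}\subset F$. The $G_0$-orbit of $(v_i,z_i,b,c_i)$ depends only on that of $v_i$, and hence so do these vectors. The $G_0$-orbits of the $v_i$ make up the $G$-orbit of $v$. So the vector chosen in Step 4 depends only on that orbit. By~\eqref{eq:pi}, the output sends $v$ to this vector.
\end{proof}

\subsection{Words in the generators}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(3)}]
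Define $\Gamma'$ like $\Gamma$, with $G$ in place of $\aut_G(N)$. Since $\CC\subset N$, (W1) gives $\pi(\Gamma')\subset\Gamma$. As $\pi$ is a computable homomorphism, it suffices to write $g$ as a product of powers of elements of $\Gamma'$.

Apply Algorithm~\ref{algo:can} to a center of $h$. This gives a point $x_0$ in the $G$-orbit of $h$ with a center $c_0\in\CC$. Join $x_0$ to $x_l:=x_0^{g^{-1}}$ by Lemma~\ref{lem:chain}. Compute centers $c_j$ of $x_j$, and elements $\gamma_j\in G$ with $c_j^{\gamma_j}=\can(c_j)$. At the two ends we choose $\gamma_0=1$, $c_l=c_0^{g^{-1}}$ and $\gamma_l=g$. Then
$$g=(\gamma_0^{-1}\gamma_1)(\gamma_1^{-1}\gamma_2)\cdots(\gamma_{l-1}^{-1}\gamma_l).$$
Let $T=\prod T_i^{k_i}$ be given by Lemma~\ref{lem:step} for $c_j$ and $c_{j+1}$. We have
$$\gamma_j^{-1}\gamma_{j+1}=(\gamma_j^{-1}T\gamma_j)^{-1}\,(\gamma_j^{-1}T\gamma_{j+1}).$$
The second factor lies in $\Gamma'$ because $\ip{c_j^T,c_{j+1}}\le B$. The first is a product of powers of the elements $\gamma_j^{-1}T_i\gamma_j$, which lie in $\Gamma'$ because $\ip{c_j^{T_i},c_j}\le B$.
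\end{proof}

In particular, $\Gamma$ generates $\aut_G(N)$. The last assertion of Theorem~\ref{thm:main} was proved in Section~\ref{subsec:five}, so the proof is complete.

\begin{remark}
We also recover~\cite[Proposition 6.3(3)]{Sh} in polynomial time. If the positive root $r$ defines a wall of $N$, then $2h+\ip{h,r}r$ lies on this wall. Reducing this vector moves $r$ to a root whose mirror meets $F\cap\PP$. There are only finitely many such roots, since each such mirror contains a face of some $F_c$ that meets $\PP$. As in~\cite{Sh}, two of these roots may lie in one orbit.
\end{remark}

\section{Application to $K3$ surfaces}\label{sec:K3}

Let $S=S_X$ and let $h$ be ample. Then $S\cap N^+$ is the set of nef classes. By the Torelli theorems, in the form of~\cite[Corollaries 7.2 and 7.4]{Sh}, the image of $\varphi_X$ is $\aut_G(N)$ for the following $\overline G$. In the complex case, $\overline G$ is induced by the Hodge isometries of the transcendental lattice, which form a cyclic group of order at most $66$. In the supersingular case, $\overline G$ is the stabilizer of the period. It can be large when the characteristic is large, and its order counts towards $\ell$. Thus Theorem~\ref{thm:main} applies to all these surfaces with Picard number at least $3$.

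Every even hyperbolic lattice of rank at most $10$ is the N\'eron--Severi lattice of a complex $K3$ surface~\cite[Corollary 2.9]{Mo}. For a generic period, $\overline G=\{\pm1\}$ (see~\cite[Section 8.1]{Sh}). We use the lattices
$$S=L(m),\qquad L:=U\oplus\ip{-2}\oplus\ip{-2M}^{\rho-3},$$
where $m\ge3$ is odd and $M$ is a power of $2$. There are no roots, so $N=\PP$ and the image of $\varphi_X$ is $G$. Every element of $G$ is congruent to $\pm1$ modulo $m$.

Identify $U\oplus\ip{-2}$ with the symmetric integer $2\times2$ matrices under $2\det$. Then $\gamma\in\SL_2(\Z)$ acts by $Z\mapsto{}^t\gamma Z\gamma$, and trivially on the other summands. If $\gamma$ is scalar modulo $m$, then it acts as an element of $G_0$. Indeed, it is trivial on the odd part of $A_S$, and the $2$-part coming from the ternary summand has order $2$.

\subsection{Proof of Theorem~\ref{thm:hard}(1)}
It suffices to split an odd composite $m$ that is not a prime power. Take $M=1$, and choose $h$ with trivial stabilizer in $\OG^+(S)$.

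Choose $a\in(\Z/m)^\times$ at random. With probability at least $1/2$ we have $a^2\ne-1$. Then either $\gcd(a^2+1,m)$ splits $m$, or $a+a^{-1}$ is a unit. Assume the latter. Lift $\operatorname{diag}(a,a^{-1})$ to $\SL_2(\Z)$, and let $\gamma_a$ be the resulting isometry. Both $\gamma_a\bmod m$ and the $G$-orbit of $h^{\gamma_a}$ depend only on $a^2$.

Apply the assumed algorithm to $h^{\gamma_a}$, and let $g$ be its output. Since $h$ has trivial stabilizer, $\gamma_ag$ depends only on $a^2$. The same is true of $\gamma':=\pm\gamma_ag$, where the sign is chosen so that $\gamma'\equiv\gamma_a\bmod m$. We have $\det\gamma'=1$ and
$$\det(1+\gamma')\equiv2^{\rho-2}(a+a^{-1})^2\bmod m .$$
By the formula of Zassenhaus~\cite{Za}, the spinor norm of $\gamma'$ is $\det((1+\gamma')/2)$ modulo squares. Since $L$ is unimodular at all odd primes, we get $\det(1+\gamma')=cy^2$ with $c\in\{\pm1,\pm2\}$ and $y\in\Z_{>0}$. The numbers $c$ and $y$ are computable and depend only on $a^2$.

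Consequently, given $a^2$, the element $y/(a+a^{-1})$ is uniformly distributed among the square roots of $2^{\rho-2}/c$ modulo $m$. Among five such trials, two have the same $c$. The quotient of their results is a uniformly random square root of $1$, which splits $m$ with probability at least $1/2$. \qed

\subsection{Proof of Theorem~\ref{thm:hard}(2)}
We reduce from the NP-complete partition problem: given positive integers $w_1,\dots,w_k$ with sum $w$, decide whether $\sum\pm w_i=0$ for some choice of signs.

Let $q_i$ be the least power of the $i$th odd prime that exceeds $16kw$. Choose $a_i$ prime to $q_i$ with $|a_i/q_i-w_i/4w|\le1/q_i$. Put $m:=\prod q_i$, and let $a$ be the least positive residue of $\sum a_im/q_i$ modulo $m$. It is prime to $m$. Let $s_0$ be the least absolute value of an integer congruent to $\lambda a$ for some $\lambda$ with $\lambda^2\equiv1\bmod m$. Since such a $\lambda$ is $\pm1$ modulo each $q_i$, we have
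$$s_0/m=\min\bigl|\textstyle\sum\pm a_i/q_i\bigr| .$$
This is less than $1/8w$ if and only if a partition exists.

Let $M$ be the least power of $2$ exceeding $m^4$. The data of [B] are computable, because all primes dividing $d$ are polynomially bounded. Let $h$ be the identity matrix, so that $\ip{\cdot,h}/m$ is the trace. Put
$$v(s,t):=\left[\begin{matrix}s^2&st\\st&t^2\end{matrix}\right],\qquad v:=v(a,m).$$
The group of matrices congruent to $1$ modulo $m$ is transitive on the primitive rows in a residue class, and every scalar $\lambda$ as above lifts to $\SL_2(\Z)$. Hence the orbit of $v$ contains $v(s_0,m)$.

A vector of least trace in this orbit has trace at most $2m^2$. It is isotropic and $M>m^4$, so it lies in the ternary summand. Being primitive, it equals $v(s,t)$ for some $s,t$. It is congruent to $\pm v$ modulo $m$, and the sign is $+$ because $3\mid m$. So $s^2\equiv a^2$ and $t\equiv0\bmod m$. If $t=0$, then $|s|=1=s_0$. Otherwise minimality gives $|t|=m$ and $|s|=s_0$. In both cases, a representative of $v$ in the Dirichlet domain reveals $s_0$. \qed

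\subsection{The examples in the Introduction}
In Example~\ref{ex:rank3}, we have $d=2m^3$ and $\OG^+(S)\cong\mathrm{PGL}_2(\Z)$. This group is virtually free with Euler characteristic $-1/12$. The subgroup $G$ is torsion-free by Minkowski's lemma, and its index is at least $|\mathrm{PSL}_2(\mathbb F_m)|$. So $G$ is free of rank greater than $m(m^2-1)/24\ge d/54$.

In Example~\ref{ex:rank2}, identify $S$ with $\Z[\epsilon]$, where $\epsilon=(1+\sqrt5)/2$. There are no roots, and $G$ has finite index in the infinite group $\OG^+(S)$. An element of $G$ is congruent to $\pm1$ modulo $5^k$. So it has determinant $1$, and it is multiplication by some $\epsilon^{2j}$ such that $5^k$ divides the Fibonacci number of index $2j$. This forces $5^k\mid j$. If $j\ne0$, the trace $\epsilon^{2j}+\epsilon^{-2j}$ exceeds $2^{5^k}$.

\end{document}
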